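# Encoders trained on short rings provably learn knot topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks classify knotted polymers accurately, and the latent space of a variational autoencoder has been reported to separate the mirror images of knots absent from its training. The evidence is statistical, and related networks are known to exploit geometric shortcuts. Here we prove an exact version of this finding for encoders that are linear in the counts of patterns of at most $k$ crossings. Training on a finite table of knots can remove every shortcut if and only if no nonzero Vassiliev invariant of order below $k$ vanishes on the table. The required chain length grows only linearly with $k$. For 128-bead rings tied in the unknot and the prime knots up to seven crossings, the criterion holds precisely for $k\le7$. At $k=7$, gradient descent on a suitable finite training set converges to 32 latent components that are invariants of all knots, at all lengths and densities. They classify the table without error and detect the chirality of the unseen knots $9_{42}$ and $10_{71}$. All results are analytical.

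## I. Introduction

Long polymers knot readily, especially under confinement, and a closed chain keeps its knot type however much its shape changes. A method for recognizing knots should therefore give one answer for all the shapes of a knot. Polynomial invariants do so by construction. A network trained on examples need not.

Machine learning nevertheless performs very well on simulated chains [1–4]. A transformer reaches 99.39% accuracy on eight knot types with up to 1000 beads [4]. Braghetto, Kundu, Baiesi and Orlandini [1] trained a variational autoencoder with a classifier on confined rings of 128 beads, using the 27 knot types up to seven crossings, with mirror images counted separately. Its 32-dimensional latent space is organized by chirality and by knot family. It also separates the two forms of the unseen knot $9_{42}$ and, less clearly, those of $10_{71}$. In tests on simpler knots, its accuracy declines as the chains become longer.

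It is disputed whether such models learn topology. Mihajlovic and Michieletto [5] found that feed-forward networks trained on molecular dynamics data fall to about 50–70% accuracy on the unknot–trefoil task when the geometry is sampled more broadly. They traced the failure to shortcuts such as the writhe. Networks have also been trained directly for invariance [6], again with empirical validation. On the rigorous side, every Vassiliev invariant is a weighted count of crossing patterns [7], and the weights of a known invariant can be found by solving linear equations on examples [8]. To our knowledge, no previous result says when a function fitted to the labels of a few knots must be an invariant of all the others.

Here we answer this question for encoders built on crossing patterns. They can represent the writhe, the number of crossings and many other shortcuts, and they are given no invariant and no Reidemeister relation. We find a necessary and sufficient condition on the training knots (Theorem 1) and turn it into a learning guarantee (Theorem 2). We then verify it for the knot table, chain length and latent dimension of Ref. [1] (Theorem 3). For this encoder, generalization to other lengths, geometries and knots is exact.

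## II. Rings and encoder

### A. Configurations

A *ring* $x$ is an embedded closed polygon whose $N$ vertices, or beads, are numbered. Its oriented knot type is $K(x)$. We assume that its vertical projection is regular, which excludes a set of measure zero.

Training rings have types in a finite set $\mathcal K$, the *table*. The *Boltzmann ensemble* picks each type in $\mathcal K$ with positive probability and then samples the confined bead-spring model of Ref. [1] at that knot type. We use only one property of this model. Its energy is finite when the beads are distinct and the bonds are short, so its density is positive on all sufficiently small rings at the center of the cavity.

### B. Crossing patterns

Cut the ring at its first bead. For each crossing, draw an arrow from the overpass to the underpass and attach the sign of the crossing. The result is the Gauss diagram. The *pattern* of a set of crossings records the order of their arrow ends, their directions and their signs.

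Let $\Phi_\pi(x)$ count the sets of crossings with pattern $\pi$. The counts for patterns with at most $k$ arrows form a vector $\Phi(x)$ with
$$M_k=\sum_{j=0}^k4^j(2j-1)!!$$
components. A *formula of order at most $k$* is a function $w\cdot\Phi$. Orders add under multiplication, because the pattern of a union of two sets determines the patterns of its subsets.

Let $V_k$ be the space of real Vassiliev invariants of order at most $k$. These are the knot invariants whose alternating sum over the switchings of any $k+1$ crossings is zero. We use two published facts.

* A knot invariant belongs to $V_k$ if and only if it is a formula of order at most $k$ [7].
* For $k=0,\dots,7$, the dimension of $V_k$ is $1,1,2,3,6,10,19,33$ [9].

We write $I_k$ for the space of vectors $w$ for which $w\cdot\Phi$ is a knot invariant.

### C. Training

The encoder is $z(x)=W\Phi(x)\in\mathbb R^d$. On a labeled training set $T$, its loss is
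$$\mathcal L(W)=\frac1{2|T|}\sum_{x\in T}|z(x)-\mu_{K(x)}|^2=\frac12\operatorname{tr}(WCW^{\mathsf T}).\tag{1}$$
Here $\mu_K$ is the mean code of class $K$, and $C$ is the within-class covariance of $\Phi$. Equation (1) is the Kullback–Leibler term of a variational autoencoder with unit-variance Gaussians and one prior mean per class. Its minimizers are familiar from null-space discriminant analysis [10].

We draw the entries of $W_0$ as independent standard Gaussians and run gradient descent with step $\eta>0$, where $\eta\|C\|\le1$. Then
$$W_t=W_0(1-\eta C)^t\longrightarrow W_\infty=W_0\Pi,\tag{2}$$
where $\Pi$ is the orthogonal projector onto $\ker C$. We call $W_\infty$ the trained encoder. The convergence is geometric, and $|\Phi(x)|\le(n+1)^k$ for a ring with $n$ crossings. For fixed $T$, the number of steps needed to reach a given precision on such rings is therefore logarithmic in $n$.

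The kernel of $C$ consists of the formulas that are constant on each class of $T$, so it contains $I_k$. We call $T$ *complete* if $\ker C=I_k$, that is, if no shortcut fits the data.

The classifier returns the label of the nearest $\mu_K$. The decoder returns a stored training ring with that label.

## III. Validation

### A. The criterion and simple knots

We say that $\mathcal K$ *determines* $V_j$ if the only element of $V_j$ that vanishes on $\mathcal K$ is zero.

**Theorem 1.** *Let $k\ge1$, let every knot in $\mathcal K$ have a polygon with at most $s$ edges, and let $N\ge s+12k+5$. The following are equivalent.*

*(a) $\mathcal K$ determines $V_{k-1}$.*

*(b) Every formula of order at most $k$ that is constant on the $N$-bead rings of each type in $\mathcal K$ is a knot invariant on all rings, of any length and type.*

The table only has to determine $V_{k-1}$, while the encoder acquires all of $V_k$. It can therefore learn invariants that vanish on every training knot. For example, $V_1$ contains only constants, so unknots alone suffice to learn the Casson invariant, of order two. The unknot and one trefoil suffice at $k=3$, but not at $k=4$.

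*Proof that (b) implies (a).* Suppose that a nonzero $v\in V_{k-1}$ vanishes on $\mathcal K$. The product of $v$ and the writhe of the diagram is a formula of order at most $k$, and it vanishes on every ring with type in $\mathcal K$. On a knot with $v\ne0$, adding a kink changes its value. Thus (b) fails. ∎

### B. Generalization to longer chains and unseen knots

For the converse we study the jump of a formula under a Reidemeister move. The jump has lower order, a fact that also underlies the Polyak relations [7]. It depends on the site of the move, however, so an induction needs diagrams with marked sites. These resemble the multi-crossing diagrams of Ref. [11].

A *stacked diagram* is an oriented knot diagram that is regular except at finitely many distinguished points, the *stacks*. One or more branches pass through each stack, ordered by height. They are pairwise transverse, except that one pair may touch without crossing. Each passage through a stack is a *mark*, and one mark serves as the base point.

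The *frame* $f$ of the diagram records:

* the order of the marks along the knot and their grouping into stacks;
* the order of the heights in each stack;
* the cyclic order of the incoming and outgoing half-branches around each stack.

A formula on $f$ is a weighted count of sets of ordinary crossings. The pattern of a set now includes the positions of its arrow ends relative to the marks. Ordinary based diagrams have the frame $f_0$, with one stack and one branch.

We consider four *moves* $D^-\to D^+$ that preserve the frame. The moves R1, R2 and R3 are the Reidemeister moves away from the stacks. In R4, a strand passes across a stack, either above, below or between its branches.

Each move has an intermediate diagram with a larger frame $f'$. For R2, R3 and R4 this is the diagram at the instant of the move. It has, respectively, a new touching pair, a new triple point, or one more branch in an old stack. For R1 it is the diagram without the kink, with a new one-branch stack at the site.

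The *kind* of a move specifies $f'$, the new marks, the direction of the move and, for R1, the type of kink. Given the kind, every diagram $E$ with frame $f'$ has two local resolutions $E^\pm$. Both have frame $f$ and the knot type of $E$.

**Lemma 1.** *Two stacked diagrams with the same frame and knot type are related by planar isotopies and the moves R1–R4.*

*Proof.* The cyclic orders agree, so a planar isotopy makes the diagrams coincide near the stacks. Lift them to smooth parametrized knots $\gamma_0,\gamma_1$ that coincide near the $m$ marks, and join these by a smooth isotopy $\gamma_t$.

The positions and tangent vectors at the marks trace a loop in $\mathrm{Conf}_m(\mathbb R^3)\times(\mathbb R^3\setminus0)^m$. This space is simply connected, being the complement of finitely many linear subspaces of codimension three. Evaluation at the marks is a fibration onto it, by isotopy extension [12]. Lifting a contraction of the loop, we may assume that the positions and tangent vectors do not depend on $t$.

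The difference $\gamma_t-\gamma_0$ now vanishes to second order at each mark. Cutting it off on intervals of length $\varepsilon$ changes $\gamma_t$ by $O(\varepsilon)$ in the $C^1$ norm, uniformly in $t$. For small $\varepsilon$ this gives an isotopy from $\gamma_0$ to $\gamma_1$ that fixes an arc around each mark.

Put this isotopy in general position relative to the fixed arcs. Away from the stacks, its projection changes by Reidemeister moves. The only other event of codimension one is a moving strand meeting the vertical line through a stack, transversally in projection to all its branches. This event is R4. ∎

**Lemma 2.** *Let $g$ be a formula of order at most $j\ge1$ on $f$. For each kind of move, $\delta g(E)=g(E^+)-g(E^-)$ is a formula of order at most $j-1$ on $f'$.*

*Proof.* Write a set of crossings of $E^\pm$ as $S\cup L$, where $S$ consists of ordinary crossings of $E$ and $L$ of crossings created by the resolution. The terms with $L=\emptyset$ cancel in $\delta g$. In the remaining terms, $|S|\le j-1$.

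The arrows of $L$ end next to marks of $E$. Their order, directions and signs are fixed by the kind of the move. Hence, for each $L$, the pattern of $S\cup L$ is determined by the pattern of $S$ in $E$. Summing the weights over $L$ expresses $\delta g$ as a formula. ∎

We next control the number of beads. A *model* of $f$ is an embedded polygon whose projection, with corners rounded, is a stacked diagram with frame $f$. We require each mark to lie inside an edge, except that one mark of each touching pair lies at a vertex. Edges that carry different marks must have no common vertex. If $f$ has $m$ marks and $\tau$ touching pairs, set $\ell(f)=4m+\tau$.

**Lemma 3.** *(i) If $K$ has a polygon with $s$ edges, every frame $f$ has a model of type $K$ with $s+\ell(f)$ edges.*

*(ii) The two resolutions of a model of $f'$ are realized by models of $f$. This takes at most four extra edges for R1, and none for the other moves.*

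*Proof.* (i) Take a generic $s$-edge polygon $Q$ of type $K$ and one generic vertical line for each stack. Place points $y_1,\dots,y_m$ on these lines, at heights ordered as in $f$. Choose points $q_1,\dots,q_m$ in order along one edge of $Q$. Generically, the segments $q_iy_i$ are disjoint and meet $Q$ and the vertical lines only at their ends.

At each $y_i$, center a short horizontal segment $t_i^-t_i^+$. Give it the direction of the corresponding branch in a fixed diagram with frame $f$. Replace a short piece $q_i^-q_i^+$ of $Q$ around $q_i$ by the path $q_i^-t_i^-t_i^+q_i^+$.

This adds four vertices. It amounts to two triangle moves, across $q_i^-t_i^+q_i^+$ and then across $q_i^-t_i^-t_i^+$. Both triangles lie near $q_iy_i$ and generically meet the rest of the polygon only at shared vertices, so the knot type is preserved.

The two segments of a touching pair are now parallel and at different heights. Bend one of them slightly at its midpoint, toward the side prescribed by $f$, which adds one vertex. For generic choices, the projection is regular away from the stacks and has frame $f$.

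(ii) For R3 and R4, translate an edge carrying a new mark slightly to either side. For R2, displace the marked vertex slightly to either side of its partner edge. Other marks are unaffected, and ordinary crossings persist.

For R1, take planar coordinates with the marked edge along the first axis and the mark at the origin. Insert the vertices $(\varepsilon,0)$, $(0,\pm\varepsilon)$, $(0,\mp\varepsilon)$ and $(2\varepsilon,0)$, with the middle two slightly raised or slightly lowered. This produces any of the four kinks. ∎

*Proof that (a) implies (b).* Set $B(f,j)=s+\ell(f)+12j$. We prove the following claim for all frames, by induction on $j=0,\dots,k$.

> Let $g$ be a formula of order at most $j$ on $f$. Suppose that, for each $K\in\mathcal K$, it is constant on the models of type $K$ with at most $B(f,j)$ edges. Then $g$ depends only on the knot type and defines an element of $V_j$.

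A formula of order zero is constant, so let $j\ge1$ and fix a kind of move. The increase $\ell(f')-\ell(f)$, plus the extra edges in Lemma 3(ii), equals $8$, $9$, $12$ and $4$ for R1, R2, R3 and R4. A model of $f'$ with at most $B(f',j-1)$ edges therefore resolves into two models of $f$ with at most $B(f,j)$ edges. If its type is in $\mathcal K$, then $\delta g$ vanishes on it.

By Lemma 2 and the induction hypothesis, $\delta g$ defines an element of $V_{j-1}\subseteq V_{k-1}$. By Lemma 3(i), every $K\in\mathcal K$ has a model of $f'$ within the bound, so this element vanishes on $\mathcal K$. Condition (a) gives $\delta g=0$ on all diagrams with frame $f'$, whatever their size or knot type.

Thus no move changes $g$, and by Lemma 1 it depends only on the knot type. To bound its order, take any knot diagram with $j+1$ chosen crossings and form its connected sum with an unknot diagram of frame $f$. Every set of at most $j$ crossings omits a chosen crossing, so its contribution cancels in the alternating sum over switchings. This proves the claim.

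Finally, $B(f_0,k)=s+12k+4$. A model of $f_0$ within this bound becomes an $N$-bead ring with the same Gauss diagram when we put the first bead at the mark and subdivide edges. The claim therefore gives (b). ∎

The conclusion (b) also holds for formulas averaged over viewing directions, such as the space writhe and the average crossing number studied in Ref. [5]. Let $\bar g$ be the average of $g$, and let $g_s$ be the mean of $g$ and the formula with all arrows reversed. Viewing from the opposite side reverses the arrows, so $\bar g$ is also the average of $g_s$. As a ring $x$ is flattened vertically, $\bar g$ tends to $g_s(x)$ by bounded convergence. If $\bar g$ is constant on each training type, then so is $g_s$. Hence $g_s$ is an invariant, and $\bar g=g_s$.

### C. Finite training sets

**Theorem 2.** *Assume the hypotheses of Theorem 1 and condition (a). Set $d=\dim V_k-1$ and $M=M_k+|\mathcal K|$.*

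*(i) A complete training set of at most $M$ rings with $N$ beads can be constructed.*

*(ii) There is $p_0>0$ such that independent samples from the $N$-bead Boltzmann ensemble form a complete set with probability at least $1-M(1-p_0)^{|T|}$.*

*(iii) If $T$ is complete, then for almost every $W_0$ the $d$ trained latent components and the constant function form a basis of $V_k$.*

*Proof.* (i) For each sequence of at most $k$ kinds of move starting from $f_0$, and each $K\in\mathcal K$, take the model of Lemma 3(i). Resolve it in all ways back to $f_0$, and convert the results to $N$-bead rings. These finitely many rings are the only ones used in the induction above, so they form a complete set. Keep one reference ring $x_K$ per type, and enough other rings to give a basis of the span of the differences $\Phi(x)-\Phi(x_{K(x)})$. At most $M$ rings remain, and $\ker C$ is unchanged.

(ii) Scaling, translating or slightly perturbing a ring preserves its Gauss diagram and knot type. By Sec. II A, each of the diagrams kept in (i) thus has positive probability. Let $p_0$ be the least of these probabilities and apply the union bound.

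(iii) By Eq. (2), the rows of $W_\infty$ are independent standard Gaussian vectors in $I_k$. The linear map from $I_k$ to $V_k$ modulo constants is onto [7]. The images of the rows are $d$ independent nondegenerate Gaussian vectors in a space of dimension $d$, so they almost surely form a basis. ∎

There is also an explicit error rate before $T$ becomes complete. If $V_k$ separates the table, a fresh ring drawn from the same distribution as the training set is misclassified with probability at most
$$\frac{M}{|T|+1}.\tag{3}$$
This holds for any distribution, by the usual leave-one-out argument [13]. Append the indicator vector of the label to each $\Phi(x)$. Among $|T|+1$ such vectors, at most $M$ lie outside the span of the others. If the fresh vector lies in the span of the training vectors, linearity gives $z(x)=\mu_{K(x)}$. The class means are almost surely distinct because $I_k\subseteq\ker C$.

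### D. Knots up to seven crossings

Let $\mathcal K_7$ be the table of Ref. [1]. It consists of $0_1,3_1,\dots,7_7$ and their mirror images, 27 types in all.

**Theorem 3.** *For $\mathcal K_7$ and $N=128$, complete training sets exist at order $k\ge1$ if and only if $k\le7$. For $k=7$, $d=32$ and complete $T$, the trained encoder almost surely has the following properties on rings of every length.*

*(i) Two rings have the same code if and only if all invariants in $V_7$ agree on them.*

*(ii) On every ring with type in $\mathcal K_7$, the classifier is correct and the decoder preserves the knot type.*

*(iii) The codes of $9_{42}^\pm$ and $10_{71}^\pm$ are four distinct points, different from all the codes of the table.*

The main step is to show that $\mathcal K_7$ determines $V_6$. Since $\dim V_6=19$, it suffices to find 19 elements of $V_6$ that are independent on the table. We extract them from knot polynomials, as in Ref. [14].

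Let $P(a,\zeta)$ be the HOMFLY polynomial, with $a^{-1}P_+-aP_-=\zeta P_0$. Let $Y(a,\zeta)=F(\mathrm ia,-\mathrm i\zeta)$ be the Dubrovnik form of the Kauffman polynomial $F$, with the convention $Y(a,0)=P(a,0)$. For $X=P$ or $Y$, define the moments
$$X_{ij}=\sum_\nu(\nu/2)^j\,[a^\nu\zeta^i]X,$$
where brackets denote a coefficient.

After the substitution $a=\exp(\alpha h)$, $\zeta=h$, each crossing switch contributes a factor $h$. The coefficient of $h^r$ thus lies in $V_r$ for every $\alpha$ [15]. Separating the powers of $\alpha$ gives $X_{ij}\in V_{i+j}$. Reflection multiplies $X_{ij}$ by $(-1)^{i+j}$.

Write $c=P_{20}$, $u=P_{21}$, $b=P_{22}$ and $e=(P_{24}-P_{22})/12$.

**Table I.** Moments of the standard tabulated polynomials [16], for one handedness of each knot.

| Knot | $c$ | $u$ | $b$ | $e$ | $P_{40}$ | $P_{42}$ | $Y_{42}$ | $Y_{51}$ |
|---|---|---|---|---|---|---|---|---|
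| $0_1$ | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| $3_1$ | 1 | 1 | 1 | 0 | 0 | 0 | 0 | 0 |
| $4_1$ | −1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| $5_1$ | 3 | 5 | 7 | −2 | 1 | 4 | −5 | 0 |
| $5_2$ | 2 | 3 | 5 | 1 | 0 | 0 | −5 | 0 |
| $6_1$ | −2 | −1 | −1 | 0 | 0 | 0 | 2 | −1 |
| $6_2$ | −1 | −1 | 1 | 1 | −1 | −1 | 5 | −1 |
| $6_3$ | 1 | 0 | −2 | 0 | 1 | 0 | −4 | 1 |
| $7_1$ | 6 | 14 | 26 | −20 | 5 | 38 | −51 | 1 |
| $7_2$ | 3 | 6 | 14 | 7 | 0 | 0 | −33 | 0 |
| $7_3$ | 5 | 11 | 23 | 1 | 2 | 13 | −42 | 0 |
| $7_4$ | 4 | 8 | 18 | 8 | 0 | 0 | −36 | −1 |
| $7_5$ | 4 | 8 | 14 | −5 | 2 | 13 | −37 | 1 |
| $7_6$ | 1 | 2 | 6 | 2 | −1 | −1 | −11 | 0 |
| $7_7$ | −1 | 1 | −3 | 0 | 1 | 0 | −1 | 1 |

The table $\mathcal K_7$ is closed under reflection, so odd and even invariants can be treated separately.

*Five odd invariants.* Evaluate $u$, $cu$, $Y_{41}$, $(P_{23}-P_{21})/6$ and $P_{41}$ on $3_1,6_1,7_7,5_2,5_1$. With one row per knot, the result is
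$$\begin{pmatrix}1&1&0&0&0\\-1&2&0&0&0\\1&-1&-3&0&0\\3&6&-1&1&0\\5&15&-1&0&2\end{pmatrix},$$
which has determinant $-18$.

*Fourteen even invariants.* Put $\omega=u^2-c(c+1)/2$ and $\beta=(c^3-c)/6$. We use three groups, which give a block-triangular matrix.

The first group is $1,c,c^2,c^3,\omega,e$. It is independent on the six knots $0_1,3_1,4_1,6_1,5_2,7_2$. Indeed, the first four have distinct values of $c$ and $\omega=e=0$, while the last two have $(\omega,e)=(6,1)$ and $(30,7)$.

The second group vanishes on these six knots. It consists of $P_{40}$, $cP_{40}$, $P_{42}$ and
$$\begin{aligned}S_1&=b-c(c+1)(2c+1)/6,&S_2&=4u^2-3cb-c^2(c+1)/2,\\S_3&=4Y_{51}-4\beta+\omega-2e,&S_4&=3Y_{42}+6\beta-\omega+15e.\end{aligned}$$
Seven combinations of them take the following values.

| | $6_3$ | $7_7$ | $7_4$ | $6_2$ | $7_3$ | $7_5$ | $7_6$ |
|---|---|---|---|---|---|---|---|
| $P_{40}$ | 1 | 1 | 0 | −1 | 2 | 2 | −1 |
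| $cP_{40}$ | 1 | −1 | 0 | 1 | 10 | 8 | −1 |
| $S_1$ | −3 | −3 | −12 | 1 | −32 | −16 | 5 |
| $P_{42}$ | 0 | 0 | 0 | −1 | 13 | 13 | −1 |
| $S_2-5cP_{40}$ | 0 | 0 | 0 | 2 | 14 | 8 | 2 |
| $2S_3-S_1+(2c-11)P_{40}$ | 0 | 0 | 0 | 2 | 78 | 66 | 2 |
| $2S_4+6S_3+(13c-9)P_{40}$ | 0 | 0 | 0 | 50 | 62 | −106 | −22 |

The upper left $3\times3$ block has determinant $24$. In the lower right $4\times4$ block, subtracting the last column from the first leaves the single entry $72$, whose minor is $-144$. The seven rows are therefore independent.

The third group is $P_{60}$ alone, which is nonzero only on $7_1$. We have found $5+6+7+1=19$ independent invariants, so $\mathcal K_7$ determines $V_6$.

*Proof of Theorem 3, except (iii).* A nontrivial knot with crossing number $n$ has a polygon with at most $2n$ edges [17]. We may thus take $s=14$, and $s+12\cdot7+5=103\le128$. Theorem 2 gives complete sets for $k\le7$. For $k\ge8$, condition (a) fails because $\dim V_7=33>27$. The shortcut of Sec. III A then fits every training set, at every chain length.

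Property (i) is Theorem 2(iii), with $d=33-1$. In Table I the triples $(c,|u|,P_{40})$ are distinct, and $u\ne0$ for all twelve chiral knots. Hence $V_4$ already separates the 27 types, which gives (ii). ∎

Part (iii) is proved in Sec. IV C.

## IV. Including chirality

### A. Knot families

Place the origin of the latent space at the code of the unknot. The 32 components then form a basis of the invariants in $V_7$ that vanish on the unknot. Reflection preserves this space, so there is a matrix $R$ with $R^2=1$ such that
$$z(x^*)=Rz(x)$$
for every ring $x$ and its mirror image $x^*$. All achiral knots lie in the fixed subspace of $R$. This is an exact counterpart of the symmetry observed in Ref. [1].

Along a sequence of knots obtained by adding full twists to two strands, an element of $V_7$ is a polynomial of degree at most seven in the number of twists [18]. Two-strand torus knots and twist knots therefore lie on polynomial curves in the latent space.

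For the $(p,q)$ torus knot, $c=(p^2-1)(q^2-1)/24$ and $u=\pm pqc/6$ [19]. These values fix $pq$, $p^2+q^2$ and the handedness. All torus knots thus receive distinct codes, although only three nontrivial ones and their mirror images occur in training.

### B. Knot complexity

The ordering by unknotting number seen in Ref. [1] cannot extend to all knots in our latent space. For every knot and every $k$, some knot of unknotting number one has the same invariants in $V_k$ [20]. By Theorem 3(i), every code is therefore shared by such a knot. We make no claim about the braid index.

### C. The unseen knots $9_{42}^\pm$ and $10_{71}^\pm$

The Jones, HOMFLY and Kauffman polynomials miss the chirality of these knots. Ramadevi, Govindarajan and Kaul [21] showed that the spin-$3/2$ colored Jones polynomial $J(q)=\sum_\nu J_\nu q^{\nu/2}$ detects it. We need to check that it does so by order seven.

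The coefficient $\lambda$ of $h^7$ in $J(\exp h)$ belongs to $V_7$ [15] and changes sign under reflection. In the polynomials given in Ref. [21], the differences $A_\nu=J_\nu-J_{-\nu}$ are the same for the two knots. The nonzero ones with $\nu>0$ are:

| $\nu$ | 9 | 13 | 15 | 17 | 19 | 23 | 27 | 31 | 35 | 37 | 39 | 41 | 45 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $A_\nu$ | −1 | 2 | 1 | −1 | −1 | −1 | 1 | −2 | 4 | 1 | −2 | −2 | 1 |

Consequently,
$$\lambda=\frac{\sum_{\nu>0}A_\nu\nu^7}{2^7\,7!}=\frac{13\,005\,619\,200}{645\,120}=20\,160\ne0,$$
and $V_7$ separates each knot from its mirror image.

Their Conway polynomials $P(1,\zeta)$ are $1-2\zeta^2-\zeta^4$ and $1+\zeta^2+\zeta^4-\zeta^6$. The values of $(c,P_{40},P_{60})$ therefore distinguish them from each other and from every knot in $\mathcal K_7$. With Theorem 3(i), this proves Theorem 3(iii). ∎

## V. Conclusions

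We have characterized the knot tables on which an encoder of crossing patterns can be trained to exact topological invariance. Whenever a table fails, a shortcut of one simple form survives: the writhe times an invariant that vanishes on the table. No test restricted to the training knot types can expose it. Whenever a table succeeds, short rings suffice to force invariance on all rings.

For the knots, chain length and latent dimension of Ref. [1], the trained encoder acquires every Vassiliev invariant through order seven, and this order is optimal for that table. Each knot type occupies a single latent point, classification is exact at all lengths, and both unseen mirror pairs are fully separated.

These guarantees have limits. They concern the encoder of Sec. II and do not establish what the transformer of Ref. [1] has learned. Our decoder preserves topology but does not generate new thermal configurations. The constant $p_0$ is not estimated, and our argument for its positivity uses strongly overlapping beads, so the constructed training set is the more realistic route to completeness. The encoder is also large: $M_7\approx2.3\times10^9$, whereas $M_4=27\,893$ features suffice to classify the table. For fixed $k$, the features of an $n$-crossing diagram can be computed in time $n^{\lceil k/2\rceil}$ up to logarithmic factors [22]. Whether a compact network can keep the same guarantee remains open.
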